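\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newcommand{\tw}{\mathsf{tw}}
\newcommand{\Ginc}{G_{\mathsf{Inc}}}
\newcommand{\Gprod}{G_{\mathsf{Prod}}}
\newcommand{\Gnest}{G_{\mathsf{Nest}}}
\newcommand{\Ch}{\mathsf{Ch}}
\newcommand{\Num}{\mathsf{Num}}
\newcommand{\Den}{\mathsf{Den}}
\newcommand{\GNL}{\textsf{GNL-Assort}}

\title{Incidence Graphs and the Approximability of Assortment Optimization
under the Generalized Nested Logit Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the generalized nested logit model, a product may belong to several nests. Wang,
Rusmevichientong and Topaloglu (2026) give a fully polynomial-time approximation scheme
(FPTAS) for the assortment problem under this model when the nest graph has bounded
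treewidth, and an exact method when the product graph does. We give an FPTAS under a strictly
weaker condition, bounded treewidth of the bipartite incidence graph between products and
nests. It allows a capacity constraint, and its running time is fixed-parameter tractable
when weights and revenues vary by polynomial factors. We then classify every class of
incidence graphs that is closed under topological minors. Unless P$=$NP, there is an FPTAS
exactly when the treewidth is bounded, a polynomial-time approximation scheme exactly when
some minor is excluded, and a constant-factor approximation exactly when some graph is
excluded. The unrestricted problem with $m$ nests is NP-hard to approximate within
$m^{1-\delta}$, which answers a question of Wang et al. Finally, reductions from the clique
problem show that the treewidth cannot be removed from the exponent of our running time
unless FPT$=$W[1].

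\medskip\noindent\emph{Key words:} generalized nested logit model, assortment optimization,
treewidth, approximation schemes
\end{abstract}

\section{Introduction}

Under the nested logit model, products that share a nest are closer substitutes than products
that do not, and each product has one nest. The generalized nested logit model, or
cross-nested logit model, lets the nests overlap. A seat on a flight can then compete both
with seats in the same cabin and with seats at the same departure time. The overlap makes it
NP-hard to choose the assortment with the largest expected revenue.

Wang, Rusmevichientong and Topaloglu (2026), henceforth WRT, relate the difficulty of this
problem to the pattern of overlaps. They define a product graph and a nest graph and show that
bounded treewidth of either one is sufficient for tractability. We ask which patterns are
tractable, and to what accuracy. Our contributions are as follows.

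\paragraph{\underline{An FPTAS for incidence graphs with bounded treewidths}:}
The incidence graph joins each product to the nests that contain it. Its treewidth $w$ exceeds
neither of the treewidths in WRT by more than one, and it can be constant while both of theirs
are unbounded. Theorem~\ref{thm:fptas} gives a $(1-\epsilon)$-approximation in time
$(2w\sigma/\epsilon)^{O(w)}L^{O(1)}$. Here $L$ is the input length, and $\sigma$ counts the
binary orders of magnitude that occur within a nest. With $n$ products we have $\sigma\le n$,
and the corresponding bound in WRT is $(2n/\epsilon)^{O(\tw(\Gnest))}$, up to polynomial
factors. If weights and revenues vary by polynomial factors, our running time is
$(2w/\epsilon)^{O(w)}L^{O(1)}$, so the treewidth leaves the exponent of $n$. The algorithm
accepts a cardinality or capacity constraint, an extension that WRT pose as a research
direction, and it accepts no-purchase options inside the nests.

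\paragraph{\underline{A classification of nest structures}:}
Theorem~\ref{thm:class} determines the approximability of the problem for every class of
incidence graphs closed under topological minors. There are four cases. For such classes, the
hypothesis of our FPTAS is necessary as well as sufficient. Beyond bounded treewidth, we give a
polynomial-time approximation scheme (PTAS) for planar and other minor-free incidence graphs,
and a constant-factor approximation for incidence graphs of bounded degeneracy.

\paragraph{\underline{Hardness of approximation}:}
WRT prove that an auxiliary problem is hard to approximate within $m^{1-\delta}$, where $m$ is
the number of nests, and they ask whether the assortment problem is equally hard.
Theorem~\ref{thm:hard} shows that it is. The bound is nearly tight, because a factor of $m$ is
achievable.

\paragraph{\underline{Limits on the running time}:}
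Theorem~\ref{thm:time} shows that neither $\sigma$ nor $1/\epsilon$ can be dropped from the
base of our running time unless FPT$=$W[1]. Making the exponent sublinear in $w$ would give an
algorithm that finds cliques of size $\kappa$ in $q$-vertex graphs with exponent $o(\kappa)$.

\subsection{Literature Review}

For disjoint nests, Davis et al.\ (2014) solve the unconstrained problem in polynomial time,
and Segev (2022) gives an FPTAS under a capacity constraint. For overlapping nests, the method
of D\'esir et al.\ (2022) gives an FPTAS when the number of nests is fixed. Le and Mai (2024)
and Pham and Mai (2026) develop integer programming methods without polynomial bounds on the
running time. Zhang et al.\ (2020) and Ghuge et al.\ (2022) study the paired combinatorial
logit model, and for that model their guarantees are much better than our general constant. To
our knowledge, WRT give the strongest earlier polynomial-time results for general overlapping
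nests. When the product graph has bounded treewidth, their exact method remains preferable to
ours. Exactness cannot extend to our setting, since the NP-hard instances in their Theorem~2.2
have trees as incidence graphs.

We use several known techniques. Incidence treewidth is a standard parameter in constraint
satisfaction (Samer and Szeider 2010). Our dynamic program trims its state space as in
Woeginger (2000), and it controls the error with a tree decomposition of logarithmic height as
in Lampis (2014). Our PTAS adapts the deletion technique of Baker (1994), through a theorem of
Demaine et al.\ (2005). The covering condition we use is a version of fractional fragility
(Dvo\v{r}\'ak 2016). Our reduction from independent set follows the pattern of Aouad et al.\
(2018) and of Theorem~3.7 in WRT, with a scaling step that carries it over to the assortment
problem. The running-time reductions start from grid tiling (Marx 2007; Cygan et al.\ 2015,
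Chapter~14). Such bounds have customarily been stated under the exponential time hypothesis. A
refutation of that hypothesis has been announced (OpenAI 2026), and we do not use it.

\subsection{Organization}

Section~\ref{sec:model} defines the problem. Section~\ref{sec:graph} introduces the incidence
graph and states the classification. Section~\ref{sec:fptas} gives the FPTAS, and
Section~\ref{sec:beyond} treats unbounded treewidth. Section~\ref{sec:hard} contains the
hardness results and the proof of the classification, and Section~\ref{sec:concl} concludes.
The two reductions from the clique problem are in the appendix.

\section{Assortment Optimization under the Generalized Nested Logit Model}\label{sec:model}

Let $N$ be a set of $n$ products and $K$ a set of $m$ nests. Nest $k$ contains the products in
$M_k\subseteq N$ and has parameter $\gamma_k\in(0,1]$. Product $i$ has revenue $f_i>0$. It has
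preference weight $v_{ik}>0$ in nest $k$ if $i\in M_k$, and $v_{ik}=0$ otherwise. Any such
weights can be written in the usual form $v_{ik}=(\alpha_{ik}\omega_i)^{1/\gamma_k}$ with
$\sum_k\alpha_{ik}=1$, by taking $\omega_i=\sum_k v_{ik}^{\gamma_k}$. For $S\subseteq N$, let
\[
V_k(S)=\sum_{i\in S}v_{ik},\qquad A_k(S)=\sum_{i\in S}f_iv_{ik},\qquad
\psi_k(S)=\frac{A_k(S)}{V_k(S)^{1-\gamma_k}},\qquad \chi_k(S)=V_k(S)^{\gamma_k},
\]
with $\psi_k(S)=0$ if $S\cap M_k=\varnothing$. The expected revenue from $S$ is
\[
\Pi(S)=\frac{\sum_{k\in K}\psi_k(S)}{1+\sum_{k\in K}\chi_k(S)}.
\]
Product $i$ uses $s_i\ge0$ units of a capacity $C\ge0$, and we write $s(S)=\sum_{i\in S}s_i$.
We study the problem
\begin{equation}\tag{\GNL}
Z^*=\max\{\Pi(S): S\subseteq N,\ s(S)\le C\}.
\end{equation}
The problem in WRT is the case in which all $s_i$ are zero. All of our algorithms allow the
constraint, and none of our hardness results uses it. A $\rho$-approximation returns a feasible
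$S$ with $\Pi(S)\ge\rho Z^*$.

The data are rational, and $L$ is their total binary length. The \emph{scale} of $x>0$ is
$\lfloor\log_2x\rfloor$. Let $\sigma\ge1$ be the least integer such that, in every nest $k$,
each of the sets $\{v_{ik}:i\in M_k\}$ and $\{f_iv_{ik}:i\in M_k\}$ has at most $\sigma$
distinct scales. Then $\sigma\le n$. If weights and revenues within each nest vary by at most a
factor $U$, then $\sigma\le2\log_2U+2$.

In the variant with \emph{partially captured nests}, nest $k$ has a no-purchase weight
$v_{0k}\ge0$. We then replace $V_k(S)$ by $v_{0k}+V_k(S)$ in $\psi_k$ and $\chi_k$, and we allow
any $v_0\ge0$ in place of the $1$ in $\Pi$, reading $0/0$ as $0$. Only Section~\ref{sec:fptas}
covers this variant.

\section{The Incidence Graph}\label{sec:graph}

The \emph{incidence graph} $\Ginc$ is the bipartite graph on $N\cup K$ with an edge $(i,k)$
whenever $i\in M_k$. We compare it with the two graphs of WRT. The nest graph $\Gnest$ joins two
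nests if they share a product. The product graph $\Gprod$ has a vertex for each product that
lies in at least two nests, and it joins two such products if they share a nest.

\subsection{Tree Decomposition and Treewidth}

A tree decomposition of a graph $G$ is a tree whose nodes $b$ carry bags $B_b$ of vertices,
subject to two conditions. Every edge of $G$ lies in a bag, and the nodes whose bags contain a
given vertex form a nonempty subtree. The width is the largest bag size minus one, and the
treewidth $\tw(G)$ is the least possible width. We give the empty graph treewidth zero.

\begin{lem}[Comparison of Treewidths]\label{lem:compare}
We have $\tw(\Ginc)\le1+\min\{\tw(\Gnest),\tw(\Gprod)\}$.
\end{lem}

\begin{proof}
In any tree decomposition, each clique lies in some bag. The nests containing product $i$ form
a clique of $\Gnest$. Attach to a bag containing this clique a new leaf, consisting of the
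clique and $i$. Doing so for every $i$ turns a decomposition of $\Gnest$ into one of $\Ginc$ and
raises the width by at most one. In the same way, starting from $\Gprod$, attach for each nest
$k$ a leaf consisting of $k$ and its products in $\Gprod$. To that leaf attach a bag $\{i,k\}$
for each other product $i\in M_k$. Products in no nest get singleton bags.
\end{proof}

\begin{example}[Parallel Flights with a Flexible Ticket]
As in Example~3.2 of WRT, take an economy seat $(t,E)$ and a business seat $(t,B)$ for each of
$d$ departure times. There are two cabin nests $E$ and $B$, and a nest $t$ for each departure
time. Add one flexible ticket $x$ that belongs to all $d$ departure nests. The economy seats
form a clique in $\Gprod$ and the departure nests form a clique in $\Gnest$, so both treewidths
are at least $d-1$. However, $\tw(\Ginc)\le3$. Arrange the bags $\{E,B,x,t\}$ in a path, and
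attach to each of them the leaves $\{E,t,(t,E)\}$ and $\{B,t,(t,B)\}$.
\end{example}

For a rooted decomposition, let $\Ch(b)$ be the set of children of $b$, and let $U_b$ be the
union of the bags in the subtree of $b$. Let $H_b$ be the intersection of $B_b$ with the bag of
its parent, with $H_b=\varnothing$ at the root. The subtree condition gives three standard
facts, the last of which is Lemma~3.4 in WRT.
\begin{enumerate}
\item[(F1)] If $a\in\Ch(b)$, then $U_a\cap B_b=H_a$. If $a'$ is another child of $b$, then
$U_a\cap U_{a'}\subseteq B_b$.
\item[(F2)] A vertex of $U_b\setminus H_b$ occurs only in bags of the subtree of $b$. In
particular, its neighbors lie in $U_b$.
\item[(F3)] The sets $B_b\setminus H_b$ and $U_a\setminus H_a$, for $a\in\Ch(b)$, partition
$U_b\setminus H_b$.
\end{enumerate}

\subsection{A Classification of Nest Structures}

A \emph{minor} of a graph is obtained by deleting vertices and edges and contracting edges. A
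graph $H$ is a \emph{topological minor} of $G$ if some subdivision of $H$ is a subgraph of $G$.
A class is closed under topological minors if it contains every topological minor of each of
its members. Examples are the graphs of treewidth at most $w$, the planar graphs, the graphs of
maximum degree at most $d$, and every minor-closed class.

\begin{thm}[Classification]\label{thm:class}
Let $\mathcal C$ be a class of graphs closed under topological minors, and consider the \GNL{}
problem restricted to $\Ginc\in\mathcal C$. Exactly one of the following cases holds. The
negative statements assume P$\,\ne\,$NP.
\begin{enumerate}
\item $\mathcal C$ has bounded treewidth. Then there is an FPTAS.
\item $\mathcal C$ has unbounded treewidth, but some graph is not a minor of any member. Then
there is a PTAS but no FPTAS.
\item Every graph is a minor of some member, but $\mathcal C$ does not contain all graphs. Then
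there is a polynomial-time constant-factor approximation but no PTAS.
\item $\mathcal C$ contains all graphs. Then there is a polynomial-time
$(1-\epsilon)/\min\{n,m\}$-approximation for each $\epsilon>0$, but no polynomial-time
$1/\min\{n,m\}^{1-\delta}$-approximation for any $\delta\in(0,1)$.
\end{enumerate}
\end{thm}

The proof is at the end of Section~\ref{sec:class}.

\section{An FPTAS for Incidence Graphs with Bounded Treewidths}\label{sec:fptas}

\begin{thm}[FPTAS]\label{thm:fptas}
Let $w=\max\{1,\tw(\Ginc)\}$. For every $\epsilon\in(0,1)$, a $(1-\epsilon)$-approximate
solution to the \GNL{} problem can be computed in time $(2w\sigma/\epsilon)^{O(w)}L^{O(1)}$.
The same holds with partially captured nests.
\end{thm}

A bag of the incidence graph contains both products and nests. For a product, we record whether
it is offered. For a nest, we record the partial sums of $V_k$ and $A_k$ accumulated so far.
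We also record the numerator and the denominator of $\Pi$ separately. Each recorded number is
then a sum of nonnegative terms, so relative errors are easy to control and no fixed-point
search is needed.

\subsection{Properties of Partial Assortments}

The algorithm of Korhonen (2021) finds a tree decomposition of $\Ginc$ of width at most $2w+1$
in time $2^{O(w)}L^{O(1)}$. By Bodlaender and Hagerup (1998), a decomposition of width $w'$ can
be converted in polynomial time into a rooted binary one of width at most $3w'+2$ and height
$O(\log(n+m))$. We work with the resulting decomposition. Let $t_b$ be the number of nodes on a
longest path from $b$ down to a leaf, and let $t=O(\log(n+m))$ be its value at the root.

Assign each edge $(i,k)$ to one node $\nu(i,k)$ whose bag contains it. A \emph{partial
assortment} at $b$ is a set $X\subseteq N\cap U_b$. For $k\in K\cap B_b$, let $V_k^b(X)$ and
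$A_k^b(X)$ be the sums of $v_{ik}$ and of $f_iv_{ik}$ over those $i\in X\cap M_k$ for which
$\nu(i,k)$ is in the subtree of $b$. The \emph{profile} of $X$ has three parts:
\begin{itemize}
\item the \emph{trace} $X\cap H_b$;
\item the \emph{open coordinates} $V_k^b(X)$ and $A_k^b(X)$, for $k\in K\cap H_b$;
\item the \emph{closed coordinates} $\Num^b(X)=\sum_k\psi_k(X)$ and $\Den^b(X)=\sum_k\chi_k(X)$,
where both sums run over $k\in K\cap(U_b\setminus H_b)$.
\end{itemize}
A set $Y\subseteq N\cap B_b$ and partial assortments $X_a$ at the children $a\in\Ch(b)$ are
\emph{compatible} if $X_a\cap H_a=Y\cap H_a$ for each $a$.

\begin{lem}[Combining Partial Assortments]\label{lem:combine}
Let $Y$ and $(X_a:a\in\Ch(b))$ be compatible, and let $X$ be their union. Then $X\cap B_b=Y$
and
\begin{align}
V_k^b(X)&=\sum_{i\in Y\cap M_k:\ \nu(i,k)=b}v_{ik}+\sum_{a\in\Ch(b):\ k\in H_a}V_k^a(X_a)
\qquad\text{for }k\in K\cap B_b,\label{eq:open}\\
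\Num^b(X)&=\sum_{k\in K\cap(B_b\setminus H_b)}\psi_k(X)+\sum_{a\in\Ch(b)}\Num^a(X_a),
\label{eq:closed}\\
s(X)&=s(Y)+\sum_{a\in\Ch(b)}\bigl(s(X_a)-s(Y\cap H_a)\bigr).\label{eq:size}
\end{align}
The analogue of \eqref{eq:open} holds for $A_k^b$, and the analogue of \eqref{eq:closed} holds
for $\Den^b$. For $k\in K\cap(B_b\setminus H_b)$, we have $V_k(X)=V_k^b(X)$ and
$A_k(X)=A_k^b(X)$.
\end{lem}

\begin{proof}
By (F1) and compatibility, $X\cap B_b=Y$ and $X\cap U_a=X_a$. Also, $X$ is the disjoint union
of $Y$ and the sets $X_a\setminus H_a$, which gives \eqref{eq:size}. If $k\in B_b$ and
$\nu(i,k)$ is in the subtree of a child $a$, then $i\in U_a$ and $k\in U_a\cap B_b=H_a$. This
gives \eqref{eq:open}. If $k\in U_a\setminus H_a$, then $M_k\subseteq U_a$ by (F2), so
$\psi_k(X)=\psi_k(X_a)$ and $\chi_k(X)=\chi_k(X_a)$. Together with (F3), this gives
\eqref{eq:closed}. Finally, by (F2), every edge at a nest in $B_b\setminus H_b$ is assigned to
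a node in the subtree of $b$.
\end{proof}

\subsection{A Dynamic Program with Trimming}

Set $\delta=\epsilon/(5t)$. Write $x\approx_\tau y$ if $e^{-\tau}y\le x\le e^\tau y$. This
relation is preserved under sums of nonnegative terms.

We put zero in a bucket of its own. For a coordinate $x>0$, we compute $y$ with
$|y-\ln x|\le\delta/4$ and put $x$ in bucket $\lfloor2y/\delta\rfloor$. This takes time
polynomial in $L$ and $1/\delta$, even when $x$ is irrational. Two numbers in the same bucket
satisfy $x\approx_\delta x'$, and the numbers in an interval $[x,Rx]$ occupy
$O(1+(\ln R)/\delta)$ buckets. The \emph{signature} of a partial assortment consists of its
trace and the buckets of its coordinates.

We build a list $\mathcal L_b$ of partial assortments at each node, from the leaves upward. The
\emph{candidates} at $b$ are the unions of compatible sets $Y\subseteq N\cap B_b$ and
$X_a\in\mathcal L_a$, $a\in\Ch(b)$. For each signature that occurs, we keep in $\mathcal L_b$
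one candidate with the smallest value of $s(\cdot)$.

\begin{lem}[Every Assortment Has a Representative]\label{lem:rep}
Let $S\subseteq N$ and $S_b=S\cap U_b$. For each node $b$, some $X\in\mathcal L_b$ has the same
trace as $S_b$ and satisfies $s(X)\le s(S_b)$. Moreover, its open coordinates are
$\approx_{t_b\delta}$ those of $S_b$, and its closed coordinates are $\approx_{2t_b\delta}$
those of $S_b$.
\end{lem}

\begin{proof}
We use induction on $t_b$. The argument also covers the leaves, where sums over children are
empty. The sets $Y=S\cap B_b$ and $S_a$, $a\in\Ch(b)$, are compatible and have union $S_b$. Let
$X_a\in\mathcal L_a$ be given by the induction hypothesis. Since $X_a$ has the trace of $S_a$,
the sets $Y$ and $X_a$ are compatible too. Their union $X'$ is therefore a candidate. It has the
trace of $S_b$, and $s(X')\le s(S_b)$ by \eqref{eq:size}.

Let $\tau=(t_b-1)\delta$. By \eqref{eq:open}, we have $V_k^b(X')\approx_\tau V_k^b(S_b)$ and
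$A_k^b(X')\approx_\tau A_k^b(S_b)$ for all $k\in K\cap B_b$. For $k\in B_b\setminus H_b$, these
are the complete sums $V_k$ and $A_k$. Adding $v_{0k}\ge0$ preserves the relation, and the
exponents $\gamma_k$ and $1-\gamma_k$ lie in $[0,1]$. Hence
$\chi_k(X')\approx_\tau\chi_k(S_b)$ and $\psi_k(X')\approx_{2\tau}\psi_k(S_b)$. By
\eqref{eq:closed}, the closed coordinates of $X'$ are $\approx_{2\tau}$ those of $S_b$.

The list $\mathcal L_b$ contains a set $X$ with the signature of $X'$ and with $s(X)\le s(X')$.
Passing from $X'$ to $X$ changes each coordinate by a factor of at most $e^\delta$, which
completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fptas}]
At the root, the closed coordinates are the sums of $\psi_k$ and of $\chi_k$ over all nests.
Applying Lemma~\ref{lem:rep} to an optimal assortment shows that the root list contains a
feasible $X$ with $\Pi(X)\ge e^{-4t\delta}Z^*$. We return the best feasible member of this
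list, comparing revenues accurately enough to lose at most a factor $e^{-\delta}$. Its revenue
is at least $e^{-5t\delta}Z^*\ge(1-\epsilon)Z^*$.

To bound the running time, we count signatures. There are $2^{O(w)}$ traces and $O(w)$ open
coordinates. A positive open coordinate is a sum of at most $n$ terms. If the largest term has
scale $j$, the sum lies in $[2^j,2n\,2^j]$. There are at most $\sigma$ choices for $j$, so the
coordinate occupies $O(\sigma\log(2n)/\delta)$ buckets. The logarithm of a positive closed
coordinate has absolute value at most $L^{O(1)}$, so each of the two closed coordinates
occupies $L^{O(1)}/\delta$ buckets. Since $1/\delta=O(\log(n+m)/\epsilon)$,
\[
|\mathcal L_b|\le\bigl(2\sigma\log_2(n+m)/\epsilon\bigr)^{O(w)}L^{O(1)}.
\]
The tree has polynomially many nodes. Each node has at most two children, so the number of its
candidates obeys a bound of the same form. Finally, the inequality $x\le re^{x/r}$ gives
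$(\ln(n+m))^r\le r^r(n+m)$ for all $r>0$. Taking $r=O(w)$ yields the stated running time.
\end{proof}

The same inequality shows that the running time is $(2w/\epsilon)^{O(w)}L^{O(1)}$ whenever
$\sigma=O(\log n)$.

\section{Approximation Algorithms for Incidence Graphs with Unbounded Treewidths}
\label{sec:beyond}

We now delete products and nests to reach bounded treewidth. Deleting a nest also changes the
denominator of $\Pi$, so a solution of the smaller instance may be poor in the original one.
The next lemma avoids this by first discarding products with low revenue.

\begin{lem}[Covering by Subgraphs]\label{lem:cover}
Suppose that we are given sets $X_1,\dots,X_R\subseteq N\cup K$, each inducing a subgraph of
$\Ginc$ of treewidth at most $w$, where $w\ge1$. Suppose that every edge has both ends in at
least $\beta R$ of the sets, where $\beta\in(0,1]$. Then a $(1-\epsilon)\beta$-approximate
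solution can be computed in time $R\,(2w\sigma/\epsilon)^{O(w)}L^{O(1)}$.
\end{lem}

\begin{proof}
For $J\subseteq K$, let $\Pi_J$ be the expected revenue when only the nests in $J$ are kept,
and let
\[
\Phi_J(S,y)=\sum_{k\in J}\ \sum_{i\in S\cap M_k}\frac{(f_i-y)v_{ik}}{V_k(S)^{1-\gamma_k}}.
\]
Clearing the denominator shows that $\Pi_J(S)\ge y$ if and only if $\Phi_J(S,y)\ge y$.

For each set $X$ in the list and each $\theta\in\{f_i:i\in N\}$, we apply
Theorem~\ref{thm:fptas} with accuracy $\epsilon/2$ to the instance with nests $K\cap X$ and
products $\{i\in N\cap X:f_i\ge\theta\}$. Among the resulting assortments we return the best one
under $\Pi$, up to a factor $1-\epsilon/2$.

For the analysis, assume $z=Z^*>0$. Let $S^*$ be optimal and $S^+=\{i\in S^*:f_i\ge z\}$.
Passing from $S^*$ to $S^+$ removes the negative terms of $\Phi_K(S^*,z)$ and does not increase
the denominators of the other terms. Hence $\Phi_K(S^+,z)\ge z$, and in particular
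$S^+\ne\varnothing$. The terms of $\Phi_K(S^+,z)$ are nonnegative and are indexed by edges of
$\Ginc$. By averaging, there is a set $X$ in the list such that the terms of the edges inside
$X$ sum to at least $\beta z$. Let $J=K\cap X$. Replacing $S^+$ by $S^+\cap X$ and $z$ by
$\beta z$ does not decrease these terms, so $\Phi_J(S^+\cap X,\beta z)\ge\beta z$.

The set $S^+\cap X$ is feasible for the instance defined by $X$ and
$\theta=\min_{i\in S^+}f_i\ge z$. On that instance the algorithm therefore finds $S$ with
$\Pi_J(S)\ge y$, where $y=(1-\epsilon/2)\beta z$. All products in $S$ have $f_i\ge z\ge y$, so
the deleted nests contribute nonnegative terms to $\Phi_K(S,y)$. Thus
$\Phi_K(S,y)\ge\Phi_J(S,y)\ge y$, which means that $\Pi(S)\ge y$.
\end{proof}

\begin{thm}[PTAS for Minor-Free Incidence Graphs]\label{thm:ptas}
Fix a graph $H$. If $H$ is not a minor of $\Ginc$, then a $(1-\epsilon)$-approximate solution
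can be computed in time $(2\sigma/\epsilon)^{O(1/\epsilon)}L^{O(1)}$, where the constants
depend on $H$.
\end{thm}

\begin{proof}
Demaine et al.\ (2005) prove the following. There is a constant $c_H$ such that, for each
$R\ge2$, the vertices of an $H$-minor-free graph can be partitioned in polynomial time into $R$
parts, any $R-1$ of which induce a graph of treewidth at most $c_HR$. Take
$R=\lceil4/\epsilon\rceil$, and let $X_j$ be the complement of the $j$th part. Every edge lies
inside at least $R-2\ge(1-\epsilon/2)R$ of these sets. Now apply Lemma~\ref{lem:cover} with
accuracy $\epsilon/2$.
\end{proof}

A graph is \emph{$d$-degenerate} if each of its nonempty subgraphs has a vertex of degree at
most $d$. The incidence graph has this property if, for example, every product is in at most
$d$ nests, or every nest has at most $d$ products.

\begin{thm}[Degenerate Incidence Graphs]\label{thm:degenerate}
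If $\Ginc$ is $d$-degenerate with $1\le d\le n+m$, then a $1/(256d^2)$-approximate solution can
be computed in time $L^{O(1)}$.
\end{thm}

\begin{proof}
By repeatedly removing a vertex of minimum degree, order the vertices so that each has at most
$d$ later neighbors. Choose a prime $p$ between $\max\{n+m,4d\}$ and twice that number, and
identify the vertices with distinct elements of $\mathbb F_p$. Fix $W\subseteq\mathbb F_p$ of
size $\lfloor p/(4d)\rfloor$, and let $\mu=|W|/p\in[1/(8d),1/(4d)]$. For each of the $p^3$
polynomials $\varphi$ over $\mathbb F_p$ of degree at most two, let $Y_\varphi$ be the set of
vertices $x$ with $\varphi(x)\in W$. Let $X_\varphi$ consist of the vertices of $Y_\varphi$
that have at most one later neighbor in $Y_\varphi$. Then $X_\varphi$ induces a forest, because
the first vertex of a cycle has two later neighbors on the cycle.

For uniformly random $\varphi$, the events $x\in Y_\varphi$ are three-wise independent and have
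probability $\mu$. An edge $\{x,y\}$ lies inside $X_\varphi$ if $x,y\in Y_\varphi$ and no other
later neighbor of $x$ or $y$ is in $Y_\varphi$. By the union bound, this has probability at
least $\mu^2-2d\mu^3\ge1/(128d^2)$. Apply Lemma~\ref{lem:cover} with $w=1$ and $\epsilon=1/2$.
\end{proof}

\section{Hardness Results}\label{sec:hard}

All instances in this section and in the appendix have $\gamma_k=1/2$ for every nest and no
capacity constraint. Let
\[
\Psi(S)=\sum_{k\in K}\psi_k(S)=\sum_{k\in K}\frac{A_k(S)}{\sqrt{V_k(S)}},\qquad
\Psi^*=\max_{S\subseteq N}\Psi(S).
\]
Our first lemma lets us work with $\Psi$ in place of $\Pi$. The second gives a nest that pays a
fixed amount as long as certain products are withheld.

\begin{lem}[Removing the Denominator]\label{lem:scale}
Given an instance and a rational $\eta\in(0,1)$, we can rescale the weights in polynomial time,
without changing $\Ginc$ or $\sigma$, so that every $\rho$-approximate solution $S$ of the new
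instance satisfies $\Psi(S)\ge(1-\eta)\rho\Psi^*$ in the original one.
\end{lem}

\begin{proof}
Let $\lambda$ be the largest power of two with $\lambda\sum_k(1+V_k(N))\le\eta$, and multiply
all weights by $\lambda^2$. The new expected revenue is
$\lambda\Psi(S)/(1+\lambda\sum_k\sqrt{V_k(S)})$, where $\Psi$ and $V_k$ use the original
weights. This lies between $(1-\eta)\lambda\Psi(S)$ and $\lambda\Psi(S)$.
\end{proof}

Given $p>0$ and $B>1$, a \emph{guarded nest of value $p$} consists of a product $j$, its
\emph{guard}, and a set $D$ of \emph{blockers} with $f_i\le f_j/B$ for all $i\in D$. The guard
has weight $v=(p/f_j)^2$ in this nest, and each blocker has weight $Bv$. The nest is
\emph{intact} under $S$ if $j\in S$ and $S\cap D=\varnothing$.

\begin{lem}[Guarded Nests]\label{lem:guard}
Let $k$ be a guarded nest of value $p$, and suppose that $B\ge4|D|/\eta^2$. Then $\psi_k(S)=p$
if the nest is intact under $S$, and $\psi_k(S)\le\eta p$ otherwise.
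\end{lem}

\begin{proof}
If no blocker is offered, then $\psi_k(S)$ is $f_j\sqrt v=p$ or $0$, according to whether the
guard is offered. If $r\ge1$ blockers are offered, then $V_k(S)\ge rBv$ and
$A_k(S)\le(1+r)f_jv\le2rf_jv$. Hence $\psi_k(S)\le2p\sqrt{r/B}\le\eta p$.
\end{proof}

\subsection{Hardness of Approximation}\label{sec:class}

A graph is \emph{subcubic} if its maximum degree is at most three.

\begin{thm}[Hardness of the \GNL{} Problem]\label{thm:hard}
Unless P$=$NP, the following statements hold.
\begin{enumerate}
\item[(a)] There is no FPTAS for planar subcubic incidence graphs.
\item[(b)] There is no PTAS for subcubic incidence graphs.
\item[(c)] For every $\delta\in(0,1)$, there is no polynomial-time
$1/m^{1-\delta}$-approximation, even when $n=m$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\Gamma$ be a graph on the vertices $1,\dots,n$, with $n\ge2$, and let $\alpha(\Gamma)$ be
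its independence number. Set $\eta=1/(4n^2)$ and $B=4n/\eta^2$. For each vertex $i$, create a
product with revenue $B^i$ and a guarded nest of value $1$. The guard of this nest is $i$, and
its blockers are the neighbors of $i$ that are smaller than $i$.

Let $I(S)$ be the set of vertices whose nests are intact under $S$. It is an independent set,
and $I(S)=S$ when $S$ is independent. Lemma~\ref{lem:guard} gives
$|I(S)|\le\Psi(S)\le|I(S)|+n\eta$, so $\Psi^*\ge\alpha(\Gamma)$. By Lemma~\ref{lem:scale}, a
$\rho$-approximation for the \GNL{} problem yields $S$ with
\begin{equation}\label{eq:is}
|I(S)|\ge(1-\eta)\rho\,\alpha(\Gamma)-n\eta\ge\rho\,\alpha(\Gamma)-\frac1{2n}.
\end{equation}
For $\rho=1/n^{1-\delta}$, the right side is at least $\rho\,\alpha(\Gamma)/2$. Maximum
independent set is NP-hard to approximate within $n^{1-\delta'}$ for every $\delta'>0$
(Zuckerman 2007). This proves (c).

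For (a) and (b), start from a subcubic graph $\Gamma_0$ with $e$ edges, and let $\Gamma$ be
obtained by placing two new vertices on each edge. An independent set of $\Gamma_0$ extends to
one of $\Gamma$ by adding one new vertex per edge. Conversely, let $I$ be independent in
$\Gamma$. It has at most one new vertex on each edge, and none on an edge whose ends are both
in $I$. Dropping the new vertices and one end of each such edge leaves an independent set of
$\Gamma_0$ of size at least $|I|-e$. Thus $\alpha(\Gamma)=\alpha(\Gamma_0)+e$. Since $\Gamma_0$
is subcubic, $\alpha(\Gamma_0)\ge|V(\Gamma_0)|/4\ge e/6$, and so
$\alpha(\Gamma)\le7\alpha(\Gamma_0)$.

We order the vertices of $\Gamma$ as follows. For each original vertex of degree three, mark one
of its neighbors. The marked vertices come first, then the original vertices, and then the
rest. Each new vertex has only one original neighbor, so a vertex of degree three has exactly
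one smaller neighbor. Hence every vertex has at most two smaller and at most two larger
neighbors.

The graph $\Ginc$ arises from $\Gamma$ by splitting each vertex $i$ into two adjacent vertices.
Nest $i$ takes the edges to smaller neighbors, and product $i$ takes the edges to larger ones.
Therefore $\Ginc$ is subcubic. If $\Gamma_0$ is planar, then so is $\Ginc$, because any subset
of the at most three edges around a vertex is consecutive in their cyclic order.

With $\rho=1-1/(2n)$, inequality \eqref{eq:is} gives $|I(S)|>\alpha(\Gamma)-1$. An FPTAS would
thus compute $\alpha(\Gamma_0)$, which is NP-hard for planar subcubic graphs (Garey and Johnson
1977). This proves (a). With $\rho=1-\epsilon$, we obtain an independent set of $\Gamma_0$ of
size at least $(1-7\epsilon)\alpha(\Gamma_0)-1/(2n)$. Solving instances with $n<1/\epsilon$ by
enumeration, a PTAS would give a PTAS for independent set in subcubic graphs. That problem is
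APX-complete (Alimonti and Kann 2000), which proves (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Treewidth does not increase under taking minors, so a class of bounded treewidth excludes a
large complete graph as a minor. The four cases are therefore exclusive and exhaustive. We use
the fact that a subcubic minor of a graph is also a topological minor of it (Diestel 2017,
Section~1.7).

Case 1 follows from Theorem~\ref{thm:fptas}. In Case 2, Theorem~\ref{thm:ptas} gives the PTAS.
A class that excludes a planar graph as a minor has bounded treewidth (Robertson and Seymour
1986). So every planar graph is a minor of a member of $\mathcal C$, and $\mathcal C$ contains
all planar subcubic graphs. Theorem~\ref{thm:hard}(a) rules out an FPTAS.

In Case 3, $\mathcal C$ contains all subcubic graphs, so Theorem~\ref{thm:hard}(b) rules out a
PTAS. Some complete graph $K_h$ is not in $\mathcal C$, and hence is not a topological minor of
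any member. By Mader (1967), graphs with no topological $K_h$ minor have average degree at most
a constant $d$ that depends only on $h$. This applies to all subgraphs of the members, so the
members are $d$-degenerate. Theorem~\ref{thm:degenerate} gives a constant-factor
approximation.

In Case 4, the negative statement is Theorem~\ref{thm:hard}(c). For the positive one, apply
Lemma~\ref{lem:cover} to the $m$ sets $N\cup\{k\}$ or to the $n$ sets $\{i\}\cup K$. Each of
these sets induces a forest.
\end{proof}

\subsection{Limits on the Running Time}

The exponent in Theorem~\ref{thm:fptas} is linear in the treewidth. The next theorem ties this
exponent to that of the clique problem, separately for $\sigma$ and for $1/\epsilon$. We state
it for the nest graph, so that it applies to the setting of WRT. By Lemma~\ref{lem:compare}, it
then applies to the incidence graph as well.

\begin{thm}[Dependence on the Treewidth]\label{thm:time}
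Let $w=\tw(\Gnest)$, let $g$ be computable, and let $h\ge1$ be nondecreasing. Suppose that one
algorithm finds a $(1-\epsilon)$-approximate solution for every $\epsilon\in(0,1)$, either
\begin{enumerate}
\item[(a)] in time $g(w,\epsilon)L^{h(w)}$ on all instances with planar incidence graphs, or
\item[(b)] in time $g(w)(L/\epsilon)^{h(w)}$ on all instances with $\sigma\le2$.
\end{enumerate}
Then we can decide whether a graph with $q$ vertices has a clique of size $\kappa$ in time
$g'(\kappa)\,q^{O(h(5\kappa+4))}$, for a computable function $g'$.
\end{thm}

The proof is in Appendix~\ref{app}. The clique problem is W[1]-hard (see Cygan et al.\ 2015), so
$h$ cannot be bounded unless FPT$=$W[1]. Under the same assumption, part (a) shows that the PTAS
in Theorem~\ref{thm:ptas} cannot be improved to time $g(\epsilon)L^{O(1)}$, even for planar
graphs. If $h(w)=o(w)$, the theorem gives a clique algorithm with running time
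$g'(\kappa)q^{o(\kappa)}$, and we know of no such algorithm.

\section{Conclusion}\label{sec:concl}

Within classes closed under topological minors, the incidence graph determines whether the
assortment problem has an FPTAS, a PTAS, a constant-factor approximation, or none of these, and
a capacity constraint does not change the answer. Two questions remain. We do not know the best
dependence on $d$ in Theorem~\ref{thm:degenerate}. We also do not have a classification for
partially captured nests. Our FPTAS and our hardness results apply to that variant, but the
proof of Lemma~\ref{lem:cover} does not, because products with revenue below $Z^*$ can then be
worth offering.

\medskip\noindent\textbf{AI Use Declaration:} The results and the text of this paper were
produced by an AI system.

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}

Alimonti P, Kann V (2000) Some APX-completeness results for cubic graphs. \emph{Theoret.
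Comput. Sci.} 237:123--134.

Aouad A, Farias V, Levi R, Segev D (2018) The approximability of assortment optimization under
ranking preferences. \emph{Oper. Res.} 66(6):1661--1669.

Baker BS (1994) Approximation algorithms for NP-complete problems on planar graphs. \emph{J.
ACM} 41(1):153--180.

Bodlaender HL, Hagerup T (1998) Parallel algorithms with optimal speedup for bounded treewidth.
\emph{SIAM J. Comput.} 27(6):1725--1746.

Cygan M, Fomin FV, Kowalik \L, Lokshtanov D, Marx D, Pilipczuk M, Pilipczuk M, Saurabh S (2015)
\emph{Parameterized Algorithms} (Springer).

Davis JM, Gallego G, Topaloglu H (2014) Assortment optimization under variants of the nested
logit model. \emph{Oper. Res.} 62(2):250--273.

Demaine ED, Hajiaghayi MT, Kawarabayashi K (2005) Algorithmic graph minor theory:
Decomposition, approximation, and coloring. \emph{Proc. FOCS}, 637--646.

D\'esir A, Goyal V, Zhang J (2022) Capacitated assortment optimization: Hardness and
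approximation. \emph{Oper. Res.} 70(2).

Diestel R (2017) \emph{Graph Theory}, 5th ed. (Springer).

Dvo\v{r}\'ak Z (2016) Sublinear separators, fragility and subexponential expansion.
\emph{European J. Combin.} 52:103--119.

Garey MR, Johnson DS (1977) The rectilinear Steiner tree problem is NP-complete. \emph{SIAM J.
Appl. Math.} 32(4):826--834.

Ghuge R, Kwon J, Nagarajan V, Sharma A (2022) Constrained assortment optimization under the
paired combinatorial logit model. \emph{Oper. Res.} 70(2).

Korhonen T (2021) A single-exponential time 2-approximation algorithm for treewidth.
\emph{Proc. FOCS}.

Lampis M (2014) Parameterized approximation schemes using graph widths. \emph{Proc. ICALP}.
arXiv:1311.2466.

Le C, Mai T (2024) Constrained assortment optimization under the cross-nested logit model.
\emph{Production Oper. Management}. arXiv:2304.08790.

Mader W (1967) Homomorphieeigenschaften und mittlere Kantendichte von Graphen. \emph{Math.
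Ann.} 174:265--268.

Marx D (2007) On the optimality of planar and geometric approximation schemes. \emph{Proc.
FOCS}, 338--348.

OpenAI (2026) The exponential time hypothesis is false. Preprint, October 25.

Pham HG, Mai T (2026) Constrained assortment and price optimization under generalized nested
logit models. arXiv:2601.04220.

Robertson N, Seymour PD (1986) Graph minors. V. Excluding a planar graph. \emph{J. Combin.
Theory Ser. B} 41(1):92--114.

Samer M, Szeider S (2010) Constraint satisfaction with bounded treewidth revisited. \emph{J.
Comput. System Sci.} 76(2):103--114.

Segev D (2022) Approximation schemes for capacity-constrained assortment optimization under the
nested logit model. \emph{Oper. Res.} 70(5).

Wang Y, Rusmevichientong P, Topaloglu H (2026) Tree decomposition of product and nest graphs
for assortment optimization under the generalized nested logit model. arXiv:2611.15817.

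Woeginger GJ (2000) When does a dynamic programming formulation guarantee the existence of a
fully polynomial time approximation scheme (FPTAS)? \emph{INFORMS J. Comput.} 12(1):57--74.

Zhang H, Rusmevichientong P, Topaloglu H (2020) Assortment optimization under the paired
combinatorial logit model. \emph{Oper. Res.} 68(3).

Zuckerman D (2007) Linear degree extractors and the inapproximability of max clique and
chromatic number. \emph{Theory Comput.} 3:103--128.

}

\appendix
\section{Proof of Theorem~\ref{thm:time}}\label{app}

Let $\Gamma$ be a graph on $\{1,\dots,q\}$ with at least one edge, and let $2\le\kappa\le q$.
We use the standard translation of the clique problem into grid tiling. Consider the
$\kappa\times\kappa$ grid graph, which has treewidth $\kappa$, and let $E$ be its edge set. We
call its vertices \emph{cells}. The labels of a diagonal cell are the pairs $(x,x)$ of vertices
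of $\Gamma$. The labels of every other cell are the ordered pairs of adjacent vertices of
$\Gamma$.

For an edge $e\in E$ and a label $a$ of an end $u$ of $e$, let $\pi_{eu}(a)$ be the first entry
of the label if $e$ lies in a row, and the second entry if $e$ lies in a column. A choice of one
label $a_u$ per cell is \emph{consistent} if $\pi_{eu}(a_u)=\pi_{eu'}(a_{u'})$ for every edge
$e=\{u,u'\}$. A consistent choice assigns a vertex to each row and each column. The diagonal
cells force row $j$ and column $j$ to receive the same vertex, and the other cells force these
$\kappa$ vertices to be pairwise adjacent. Conversely, a clique gives such a choice. So a
consistent choice exists if and only if $\Gamma$ has a clique of size $\kappa$.

In each part we construct, in time $q^{O(1)}$, an instance and numbers $T$ and $\xi$. We will
have $\Psi^*\ge T$ if a consistent choice exists, and $\Psi^*\le(1-\xi)T$ otherwise. Apply
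Lemma~\ref{lem:scale} with parameter $\xi/4$, and run the assumed algorithm with
$\epsilon=\xi/4$. In the first case it returns $S$ with $\Psi(S)\ge(1-\xi/2)T$. Evaluating
$\Psi(S)$ to within $\xi T/8$ then distinguishes the two cases. It therefore suffices to achieve
\begin{itemize}
\item in part (a), a planar incidence graph, $\tw(\Gnest)\le\kappa$, and a value of $\xi$ that
depends only on $\kappa$;
\item in part (b), $\sigma\le2$, $\tw(\Gnest)\le5\kappa+4$, and $1/\xi\le q^{O(1)}$.
\end{itemize}

\subsection{Proof of Part (a)}

Each cell will have a nest whose scale encodes a label. Each label blocks a set of guarded
nests, and two adjacent cells block the fewest nests when their labels agree.

Let $Q$ be the least power of two greater than $q$, and let $Z=\mathbb F_2^{\log_2Q}$. Choose
distinct nonzero vectors $z_1,\dots,z_q\in Z$, and let
$W_x=\{z\in Z:\langle z_x,z\rangle=1\}$. These are the sets of the Hadamard code. We have
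$|W_x|=Q/2$, and $|W_x\cup W_y|=3Q/4$ for $x\ne y$, because $z_x$ and $z_y$ are linearly
independent. Number the labels of each cell by $1,2,\dots$; there are at most $q^2$ of them. Set
\[
n_u=\deg(u)\,Q/2,\qquad \eta=\frac1{16|E|},\qquad B=\max\{8q^2/\eta^2,\ 64|E|^2Q\},
\]
and note that $\sum_un_u=|E|Q$.

For each cell $u$, label $a$, edge $e\ni u$ and vector $z\in W_{\pi_{eu}(a)}$, create a product
$(u,a,e,z)$ with revenue $B^{-a}$. Each label of $u$ thus has $n_u$ products. They belong to a
\emph{cell nest} $u$, in which they have weight $n_uB^{2a}$. For each $e\in E$ and $z\in Z$,
create a guarded nest $(e,z)$ of value $1/2$. Its guard is a new product with revenue $1$, and
its blockers are the at most $2q^2$ products of the form $(u,a,e,z)$. Lemma~\ref{lem:guard}
applies to these nests.

The nest graph is a subgraph of the graph obtained from the grid by replacing each edge with $Q$
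paths of length two. That graph is planar and has treewidth at most $\kappa$. The incidence
graph is obtained from it by replacing each edge with zero or more paths of length two and
attaching the guards as leaves, so it is planar too. Let $T=\frac54|E|Q$.

Suppose that a consistent choice exists. Offer all guards and all products of the chosen labels.
Cell nest $u$ contributes $n_u^2B^{a_u}/(n_uB^{a_u})=n_u$. On each edge, exactly $Q/2$ guarded
nests are intact. Hence $\Psi^*\ge|E|Q+|E|Q/4=T$.

Now suppose that no consistent choice exists, and fix $S$. Let $a_u$ be the largest label of $u$
that has a product in $S$, and let $x_u$ be the number of its products in $S$. If there is no
such label, choose $a_u$ arbitrarily and let $x_u=0$. When $x_u\ge1$,
\[
V_u(S)\ge x_un_uB^{2a_u},\qquad
A_u(S)\le x_un_uB^{a_u}+\sum_{a<a_u}n_u^2B^a\le x_un_uB^{a_u}+2n_u^2B^{a_u-1}.
\]
Therefore
\[
\psi_u(S)\le\sqrt{x_un_u}+\frac{2n_u^{3/2}}B\le n_u-\frac{n_u-x_u}2+\frac{2n_u^{3/2}}B,
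\]
and this bound also holds when $x_u=0$. Let $y=\sum_u(n_u-x_u)$. Since
$\sum_u2n_u^{3/2}/B\le2(|E|Q)^{3/2}/B\le Q/32$, the cell nests contribute at most
$|E|Q-y/2+Q/32$.

The labels $a_u$ disagree on at least one edge. So at least $|E|Q/2+Q/4$ guarded nests have a
blocker among the products of these labels. Exactly $y$ of these products are missing from $S$,
and each is a blocker in only one nest. Hence at most $|E|Q/2-Q/4+y$ guarded nests are intact.
The other guarded nests contribute at most $\eta|E|Q/2=Q/32$ in total. Adding the bounds,
\[
\Psi(S)\le\Bigl(|E|Q-\frac y2+\frac Q{32}\Bigr)
+\frac12\Bigl(\frac{|E|Q}2-\frac Q4+y\Bigr)+\frac Q{32}=T-\frac Q{16}.
\]
We may thus take $\xi=1/(20|E|)$, which depends only on $\kappa$. \qed

\subsection{Proof of Part (b)}

This construction extends the one in Theorem~2.2 of WRT from a single equation to a sparse
system. Take a binary variable $x_{ua}$ for each cell $u$ and label $a$. For each cell, impose
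$\sum_ax_{ua}=1$. For each edge $e=\{u,u'\}$, with its ends in a fixed order, impose
\[
\sum_a\bigl(q+\pi_{eu}(a)\bigr)x_{ua}+\sum_a\bigl(2q+1-\pi_{eu'}(a)\bigr)x_{u'a}=3q+1.
\]
The solutions of this system are exactly the consistent choices. It has $r\le3\kappa^2$
equations and at most $\kappa^2q^2$ variables, each of which occurs in at most five equations.
Write equation $k$ as $\sum_ic_{ik}x_i=T_k$. The data are integers with
$0\le c_{ik}\le T_k\le4q$.

Create a product $i$ with revenue $1$ for each variable, and a nest $k$ for each equation, with
$v_{ik}=c_{ik}/T_k$. Let $p_i=\frac12\sum_kv_{ik}$ and $P=\sum_ip_i$, and set
$\eta=1/(576q^2P)$ and $B=4/\eta^2$. For each $i$, create a guarded nest of value $p_i$. Its only
blocker is $i$, and its guard is a new product with revenue $B$.

In an equation nest, all revenues equal $1$ and the weights differ by less than a factor of two.
A guarded nest has two products. Hence $\sigma\le2$. To bound the treewidth, take a tree
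decomposition of the grid of width $\kappa$. Replace each cell by the at most five nests that
correspond to the cell and to its edges. For each guarded nest, attach a leaf containing that
nest and the other nests of its blocker. This is a tree decomposition of $\Gnest$ of width at
most $5\kappa+4$.

Fix $S$, and write $y_k=V_k(S)$ for each equation nest $k$. Then $\psi_k(S)=\sqrt{y_k}$ and
$\sum_{i\notin S}p_i=P-\frac12\sum_ky_k$. Let $T=P+r/2$. By Lemma~\ref{lem:guard},
\[
\Psi(S)\le\sum_k\sqrt{y_k}+\sum_{i\notin S}p_i+\eta P
=T-\frac12\sum_k\bigl(\sqrt{y_k}-1\bigr)^2+\eta P.
\]
If $S$ consists of a solution of the system together with all guards, then every $y_k$ equals
$1$, and $\Psi(S)\ge r+(P-r/2)=T$.

If the system has no solution, then for every $S$ some $k$ has $|y_k-1|\ge1/(4q)$. This implies
$|\sqrt{y_k}-1|\ge1/(12q)$, and so
\[
\Psi^*\le T-\frac1{288q^2}+\frac1{576q^2}=T-\frac1{576q^2}.
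\]
Since $p_i\le5/2$, we have $T\le4\kappa^2q^2$. We may thus take $\xi=1/(2304\kappa^2q^4)$. \qed

\end{document}
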